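\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bH}{\mathbb H}
\newcommand{\bB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\Large\textbf{A Short Proof of the Joint Ray--Knight Theorem\\ for Polynomially Self-repelling Walks}}
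\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yu~\cite{YuPSRM} proved that finitely many rescaled local time profiles of the polynomially self-repelling walk converge jointly to curves driven by one space--time white noise. We give a short proof by building the walk from that noise, with one Skorokhod embedding at each site. Every profile is then an approximate Euler scheme for its limiting equation, and a Yamada--Watanabe estimate shows that it is uniformly close to the solution in probability. Joint convergence follows by scaling. The proof does not use T\'oth's theorem for a single profile, earlier urn estimates, or the duality theory of the limiting flow.
\end{abstract}

{\bf Classification}. 60F17, 60H10, 60J55, 60K35.

{\bf Keywords}. Ray--Knight theorems, self-interacting random walks, Skorokhod embedding, white noise, generalized P\'olya urn.

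\section{Introduction}

Let $w:\N_0\to(0,\infty)$ be a weight function, and label each bond $\{k,k+1\}$ of $\Z$ by its midpoint in $\bB:=\Z+\frac12$. For a nearest-neighbor path $(X_i)_{i\ge0}$ with $X_0=0$, write $L_i(x)$ for the number of times the bond $x\in\bB$ is crossed, in either direction, during the first $i$ steps. The self-interacting random walk with weight $w$ obeys
$$
\Prob(X_{i+1}=X_i\pm1\mid X_0,\dots,X_i)=\frac{w\bigl(L_i(X_i\pm\frac12)\bigr)}{w\bigl(L_i(X_i-\frac12)\bigr)+w\bigl(L_i(X_i+\frac12)\bigr)}.
$$
It is called a \emph{polynomially self-repelling walk} (PSRW) if $w$ is non-increasing and, for some $\alpha>0$ and $B\in\R$,
\begin{equation}\label{eq:w}
\frac1{w(n)}=n^\alpha\Bigl(1+\frac{2B}{n}+O(n^{-2})\Bigr),\qquad n\to\infty .
\end{equation}
The scaling limit of this walk was identified in three stages.
\begin{itemize}[itemsep=0pt]
\item T\'oth~\cite{Toth96} introduced the model and proved a Ray--Knight theorem for one local time profile.
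\item Kosygina, Mountford and Peterson~\cite{KMP23} showed that one profile does not determine the limit: the walk fails to converge to the perturbed Brownian motion that has the same Ray--Knight theorem.
\item Yu~\cite{YuPSRM} found the joint limit of several profiles and constructed the polynomially self-repelling motion. Taking Yu's joint limit as an input, Kosygina, Mar\^ech\'e, Mountford and Peterson~\cite{KMMPflt} proved that the rescaled walk converges to this motion.
\end{itemize}
This paper gives a simpler proof of Yu's joint limit theorem, which we now recall.

\medskip

Let $\cE^k(i)$ count the jumps from $k$ to $k+1$ among the first $i$ steps, and let $T_{k,m}:=\inf\{i:\cE^k(i)>m\}$. For $(a,r)\in\bH:=\R_+\times\R$, put
$$
S^N_{r,x}(a):=N^{-1}\cE^{\lfloor Nx\rfloor}\bigl(T_{\lfloor Nr\rfloor,\lfloor Na\rfloor}\bigr),\qquad x\in\R .
$$
Let $\cW$ be a standard white noise on $\bH$ (see~\cite{Walsh}) and $\cW^*$ its image under $(s,u)\mapsto(s,-u)$. Set
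$$
\delta:=\frac1{2\alpha+1},\qquad \sigma(z,s):=2(s/z)^\alpha\ind_{\{s\le z\}}\quad(z>0),\qquad\sigma(0,s):=0 .
$$

\begin{definition}[{\cite[Definition~1.1]{YuPSRM}}]\label{def:CRKC}
For $(a,r)\in\bH$, the \emph{continuum Ray--Knight curve} (CRKC) $(\cS_{r,x}(a),\,x\in\R)$ consists of two branches.
\begin{itemize}[itemsep=0pt]
\item The forward branch $(\cS_{r,x}(a),\,x\ge r)$ is the unique strong solution to
\begin{equation}\label{eq:SDE}
\cS_{r,x}(a)=a+\delta(x-r)+\int_r^x\!\int_{\R_+}\sigma(\cS_{r,u}(a),s)\,\cW(\dd s,\dd u),
\end{equation}
absorbed at its first zero in $[r\vee0,\infty)$, and reflected at $0$ before that.
\item The backward branch $(\cS_{r,-x}(a),\,x\ge-r)$ is the forward branch started from $(a,-r)$ and driven by $-\cW^*$.
\end{itemize}
\end{definition}

Strong existence and uniqueness, which the definition presupposes, come from~\cite{DL12}. Since $\int\sigma(z,s)^2\dd s=4\delta z$, each branch is, until absorption, $\delta$ times a squared Bessel process of dimension $1$. In particular, the reflection needs no boundary term, and a CRKC is continuous with compact support. Moreover, $\sqrt{\cS_{r,x}(a)}$, $x\ge r\vee0$, is a multiple of a Brownian motion stopped at zero.

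\begin{theorem}[Joint Ray--Knight, {\cite[Theorem~1.2]{YuPSRM}}]\label{thm:main}
For all $p\in\N$ and $(a_1,r_1),\dots,(a_p,r_p)\in\bH$,
$$
\bigl(2S^N_{r_i,\cdot}(a_i/2)\bigr)_{1\le i\le p}\ \Longrightarrow\ \bigl(\cS_{r_i,\cdot}(a_i)\bigr)_{1\le i\le p},\qquad N\to\infty,
$$
in $D(\R)^p$ with the product Skorokhod $J_1$ topology.
\end{theorem}

We deduce it from a stronger statement that involves only one curve at a time.

\begin{theorem}[Coupling]\label{thm:coupling}
The PSRW can be constructed as a measurable function of $\cW$ in such a way that, for every $(a,r)\in\bH$,
$$
\sup_{x\in\R}\bigl|2S^N_{r,x}(a/2)-N^{-1}\cS_{Nr,Nx}(Na)\bigr|\longrightarrow0\qquad\text{in probability}.
$$
\end{theorem}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in~\cite{YuPSRM}. It starts from T\'oth's theorem and from the tail, mean and variance estimates for urns in~\cite{KMP23,KMMPurn}. It proves a central limit theorem for fields of urn increments, reconstructs a white noise from the limit, and identifies the absorbed branches along subsequences by a dyadic discretization. The reflected branches are obtained from the self-duality of the limiting flow~\cite{YuFlows}, and a further argument joins the pieces at the origin.

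None of these results or steps is needed here. The urn at a site carries a martingale whose increments take two values, so it can be realized by successive exit times of a Brownian motion. We take that Brownian motion from the white noise in the strip around the site. The walk and the CRKCs then live on one probability space from the outset, and a single estimate compares them, in the reflecting and absorbing regions alike. Replacing $\cW$ by $-\cW^*$ turns $X$ into $-X$, which takes care of the backward branch.

Several ingredients are borrowed. The urn description of the profiles, the coordinate $H$ below, and the mean of identity~\eqref{eq:exact} are due to T\'oth~\cite{Toth96}. The drift is also extracted from that mean by a second-order expansion in~\cite{KMP23,KMMPurn}. The bound~\eqref{eq:holder}, and the idea of treating one curve together with the noise, appear in~\cite{YuPSRM}; for Brownian motion, the white noise form of the Ray--Knight theorems is in~\cite{AHS}. Embedding by exit times is Skorokhod's method~\cite{Sko}. The comparison estimate is a form of the Yamada--Watanabe argument~\cite{YW}, applied to Euler schemes in~\cite{GR}, among others. Our contribution is the site-by-site coupling and the proof it allows.

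\paragraph{Notation}
We write $\|\cdot\|_q$ for the $L^q(\Prob)$ norm. Constants $C$ may change from line to line, and a subscript indicates an additional dependence. The filtration $(\cF_x)_{x\in\R}$ is generated by the restrictions of $\cW$ to $\R_+\times(-\infty,x]$, with the usual augmentation.

\paragraph{Structure of the paper}
Section~\ref{sec:RK} opens with the coupling. Section~\ref{sec:step} studies one step of a profile, Section~\ref{sec:zero} its behavior near zero, and Section~\ref{sec:conv} proves both theorems. Appendix~\ref{app:urn} proves the one urn estimate that we need.

\section{Joint Ray--Knight theorem}\label{sec:RK}

Put $h:=1/w$ and $v(z):=\delta z^{2\alpha+1}=\int_0^zs^{2\alpha}\dd s$. The formula
$$
\beta_k(v(z)):=\int_{k-1/2}^{k+1/2}\!\int_0^zs^\alpha\,\cW(\dd s,\dd u),\qquad z\ge0,\ k\in\Z,
$$
defines independent standard Brownian motions $\beta_k$, of which we take continuous versions. Each $\beta_k$ is $\cF_{k+1/2}$-measurable and independent of $\cF_{k-1/2}$. The noise in one Euler step of~\eqref{eq:SDE} from height $z$ is
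\begin{equation}\label{eq:G}
G_k(z):=\int_{k-1/2}^{k+1/2}\!\int_{\R_+}\sigma(z,s)\,\cW(\dd s,\dd u)=2z^{-\alpha}\beta_k(v(z)),\qquad G_k(0)=0 .
\end{equation}

The \emph{urn at $k$} has a state $(\lambda,\rho)$, initially $(\ind_{\{k>0\}},\ind_{\{k<0\}})$. To make a draw, run $\beta_k$ from the time at which the previous draw ended (from time $0$ for the first draw) until its increment reaches $-h(\lambda)$ or $h(\rho)$. In the first case the draw is \emph{left} and $\lambda$ increases by $2$. In the second case it is \emph{right} and $\rho$ increases by $2$. Given the earlier draws, a right draw has probability
$$
\frac{h(\lambda)}{h(\lambda)+h(\rho)}=\frac{w(\rho)}{w(\lambda)+w(\rho)} .
$$
Let $X$ start at $0$ and always step in the direction of the next draw at its current site. By induction on $i$, the state of the urn at $k$ after $i$ steps of the walk is
\begin{equation}\label{eq:state}
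\bigl(L_i(k-\tfrac12)+\ind_{\{X_i<k\}},\ L_i(k+\tfrac12)+\ind_{\{X_i>k\}}\bigr).
\end{equation}
Taking $k=X_i$ shows that $X$ is the PSRW. Replacing $\cW$ by $-\cW^*$ replaces $\beta_k$ by $-\beta_{-k}$. Hence
\begin{equation}\label{eq:sym}
\text{the walk built from $-\cW^*$ is $-X$.}
\end{equation}

Call $y\in\N_0$ \emph{admissible} at $k$ if $y$ is even and $k\ge1$, or $y$ is odd and $k\le0$. For such $y$, run the urn at $k$ until $\lambda$ first equals $y+1$; this happens almost surely, by Lemma~\ref{lem:urn}. Let $\Gamma_k(y)$ be the value of $\rho$ at that moment, and $\theta_k(y)$ the time for which $\beta_k$ has run. Then $\Gamma_k(y)$ is admissible at $k+1$, and $\Gamma_k(0)=0$ for $k\ge1$. Arguments of $\Gamma_k$ are always assumed admissible.

If $X_i<k$, the latest draw at $k$, if there was one, was left. Thus~\eqref{eq:state} gives
\begin{equation}\label{eq:rec}
L_i(k+\tfrac12)=\Gamma_k\bigl(L_i(k-\tfrac12)\bigr)\qquad\text{for all }i\ge0\text{ and }k>X_i .
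\end{equation}
Accordingly, for $b\in\bB$ and $y$ admissible at $b+\frac12$, we define the \emph{chain started from $(y,b)$} by
$$
Y_b=y,\qquad Y_{k+1/2}=\Gamma_k(Y_{k-1/2}),\quad k>b .
$$
It is a Markov chain in the filtration $(\cF_x)_{x\in\bB}$.

\subsection{One step of the profile}\label{sec:step}

Define $H(0)=H(1)=0$ and $H(n+2)=H(n)+h(n)$. Whenever a draw ends, $\beta_k$ equals $H(\rho)-H(\lambda)$. This gives the exact identity
\begin{equation}\label{eq:exact}
H(\Gamma_k(y))=H(y+1)+\beta_k(\theta_k(y)).
\end{equation}
Write $\nabla H(n):=H(n+1)-H(n)$. By~\eqref{eq:w},
$\nabla H(n+2)-\nabla H(n)=h(n+1)-h(n)\sim\alpha n^{\alpha-1}$. Summing twice, we get
\begin{equation}\label{eq:H}
\nabla H(n)\sim\frac{n^\alpha}2,\qquad\psi(n):=\bigl(2(\alpha+1)H(n)\bigr)^{1/(\alpha+1)}\sim n .
\end{equation}
We measure heights by $\psi(y)$ in place of $y$. The joint law of $\beta_k$ and its urn depends only on the sign of $k$, so all estimates are uniform in $k$.

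\begin{lemma}\label{lem:step}
Let $z=\psi(y)$ and $z'=\psi(\Gamma_k(y))$, and fix $\gamma\in(0,1]$. Then $z'\in L^2$ and, as $y\to\infty$,
\begin{align}
\E\bigl[(z'-z-G_k(z))^2\bigr]&=o(z),\label{eq:noise}\\
\E[(z')^\gamma]-z^\gamma&=\bigl(\delta\gamma(2\gamma-1)+o(1)\bigr)z^{\gamma-1}.\label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
Write $\theta=\theta_k(y)$. Lemma~\ref{lem:urn} states that $\Gamma_k(y)\in L^4$, that $\beta_k(\theta)$ is centered with $L^4$ norm $O(y^{\alpha+1/2})$, and that $\theta/v(y)\to1$ in $L^1$. For $y\ge2$, identity~\eqref{eq:exact} reads
$$
z'=z\bigl(1+(\alpha+1)\Delta/z\bigr)^{1/(\alpha+1)},\qquad\Delta:=2z^{-\alpha}\bigl(\nabla H(y)+\beta_k(\theta)\bigr).
$$
By the It\^o isometry, $\E[(\beta_k(\theta)-\beta_k(v(z)))^2]=\E|\theta-v(z)|=o(z^{2\alpha+1})$. With~\eqref{eq:G} and~\eqref{eq:H}, we obtain
$$
\E\Delta\to1,\qquad\|\Delta\|_4=O(\sqrt z),\qquad\|\Delta-G_k(z)\|_2=o(\sqrt z).
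$$
In particular $\E\Delta^2\sim\E\, G_k(z)^2=4\delta z$. Uniformly in $t\ge-1/(\alpha+1)$,
$$
(1+(\alpha+1)t)^{\gamma/(\alpha+1)}=1+\gamma t+O(t^2)=1+\gamma t+\tfrac12\gamma(\gamma-\alpha-1)t^2+O(|t|^3),
$$
because the left side is smooth near $0$, continuous, and of at most linear growth. Take $t=\Delta/z$. The first expansion with $\gamma=1$ gives $\|z'-z-\Delta\|_2=O(1)$, which proves~\eqref{eq:noise}. The second gives
$$
\E[(z'/z)^\gamma]=1+\frac{\gamma+2\delta\gamma(\gamma-\alpha-1)+o(1)}z,
$$
which is~\eqref{eq:drift} since $1=\delta(2\alpha+1)$.
\end{proof}

\subsection{Behavior near zero}\label{sec:zero}

For $\gamma=1$, formula~\eqref{eq:drift} yields the drift $\delta$ of~\eqref{eq:SDE}. Its change of sign at $\gamma=\frac12$ provides the two Lyapunov functions that control small heights.

\begin{lemma}\label{lem:lyap}
For $K$ large enough, $f(y):=\psi(y)^{1/4}+K\ind_{\{y>0\}}$ and $g(y):=\psi(y)^{3/4}\vee K$ satisfy:
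\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\E f(\Gamma_k(y))\le f(y)$ for $k\ge1$;
\item $\E g(\Gamma_k(y))\ge g(y)$ for all $k$, with strict inequality if $y\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_0$ such that, for $y>y_0$, the difference in~\eqref{eq:drift} is negative for $\gamma=\frac14$ and positive for $\gamma=\frac34$. Then (i) holds for $y>y_0$, and it is trivial for $y=0$. For the finitely many other $y$, it holds for large $K$ because $\Prob(\Gamma_k(y)=0)>0$.

For (ii), take $K\ge\max_{y\le y_0}\psi(y)^{3/4}$. If $g(y)>K$, then $y>y_0$ and $\E g(\Gamma_k(y))\ge\E\,\psi(\Gamma_k(y))^{3/4}>g(y)$. If $g(y)=K$, then $g(\Gamma_k(y))\ge g(y)$. When $y\ge1$ this is strict with positive probability, since arbitrarily many right draws can precede the first left draw.
\end{proof}

The same lemma shows that the profiles are well defined. This is known~\cite{Toth96}, but the proof is short.

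\begin{lemma}\label{lem:recurrence}
Almost surely, $T_{k,m}<\infty$ for all $k$ and $m$.
\end{lemma}

\begin{proof}
A chain $Y$ started from $(y,\frac12)$ is almost surely bounded, since $f(Y)$ is a nonnegative supermartingale. From a bounded set it jumps to $0$ with probability bounded below. So, almost surely, all these countably many chains reach $0$.

Each urn makes infinitely many draws of both kinds, by Lemma~\ref{lem:urn} and symmetry. The claim therefore holds if some site is visited infinitely often. By~\eqref{eq:sym}, it remains to exclude $X_i\to+\infty$. On this event the walk leaves each urn in a final state $(\lambda^k,\rho^k)$, and $\rho^{k-1}=\lambda^k+1$ by~\eqref{eq:state}. Let $Y$ start from $(\rho^0,\frac12)$. If $\rho^{k-1}\le Y_{k-1/2}$, then $\lambda^k<Y_{k-1/2}+1$, and so $\rho^k\le\Gamma_k(Y_{k-1/2})$. By induction $Y_{k+1/2}\ge\rho^k\ge1$ for all $k\ge0$, which has probability zero.
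\end{proof}

\subsection{Convergence to the SDE}\label{sec:conv}

Both theorems follow from a statement about one forward branch, which is proved at the end of the section.

\begin{proposition}\label{prop:branch}
Fix $(a,r)\in\bH$. Let $Y$ be the chain started from a deterministic point $(y_N,b_N)$, where $y_N/N\to a$ and $|b_N-Nr|\le\frac12$. Then
$$
N^{-1}\sup_{x\in\bB,\ x>b_N}\bigl|Y_x-\cS_{Nr,x}(Na)\bigr|\longrightarrow0\qquad\text{in probability}.
$$
\end{proposition}

We also use scaling. Since $\sigma(Nz,Ns)=\sigma(z,s)$, the curves $x\mapsto N^{-1}\cS_{Nr,Nx}(Na)$ are the CRKCs driven by the white noise $A\mapsto N^{-1}\cW(NA)$. Thus, jointly for any finite set of points $(a,r)$,
\begin{equation}\label{eq:scaling}
\bigl(N^{-1}\cS_{Nr,Nx}(Na),\,x\in\R\bigr)\overset{d}{=}\bigl(\cS_{r,x}(a),\,x\in\R\bigr).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:coupling}]
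Put $k=\lfloor Nr\rfloor$, $m=\lfloor Na/2\rfloor$, $T=T_{k,m}$, $b_N=k+\frac12$ and $y_N=2m+\ind_{\{k<0\}}$. At time $T-1$, the walk $X$ is at $b_N-\frac12$ and has crossed the bond $b_N$ exactly $y_N$ times. Its next step crosses that bond. By~\eqref{eq:rec}, $(L_T(x),\,x>b_N)$ follows the chain started from $(y_N,b_N)$.

At time $T$, the walk $-X$ is at $-b_N-\frac12$ and has crossed the bond $-b_N$ exactly $y_N+1$ times. By~\eqref{eq:sym} and~\eqref{eq:rec}, $(L_T(-x),\,x>-b_N)$ follows the chain built from $-\cW^*$ and started from $(y_N+1,-b_N)$. Proposition~\ref{prop:branch}, applied to $(\cW,a,r)$ and to $(-\cW^*,a,-r)$, yields
$$
N^{-1}\sup_{x\in\bB}\bigl|L_T(x)-\cS_{Nr,x}(Na)\bigr|\longrightarrow0\qquad\text{in probability};
$$
at $x=b_N$, both terms divided by $N$ tend to $a$. Now $|2\cE^j(T)-L_T(j+\frac12)|\le1$ for all $j$. By~\eqref{eq:scaling} and the uniform continuity of a CRKC, replacing $\lfloor Nx\rfloor+\frac12$ by $Nx$ in the rescaled curve makes a uniform error that vanishes in probability. This proves Theorem~\ref{thm:coupling}.

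The coupling does not depend on $(a,r)$. Hence the $p$ rescaled profiles are at vanishing uniform distance from $p$ curves which, by~\eqref{eq:scaling}, have exactly the joint law of $(\cS_{r_i,\cdot}(a_i))_{i\le p}$. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
Write $b:=b_N+1>Nr$ and $Z_x:=\cS_{Nr,x}(Na)$. Let $U_x:=\psi(Y_x)$ for $x\in\bB$, and extend $U$ as a constant on each $[x,x+1)$. Fix $A\in\N$, on which constants may depend, and define the stopping times
$$
\zeta:=\min\{x\in\bB:\,x\ge b\vee0,\ Y_xZ_x=0\},\qquad\tau:=\zeta\wedge(b+AN).
$$
Since $Y$ is odd on negative bonds, $Y_x\ge1$ for $b\le x<\zeta$. By~\eqref{eq:drift} with $\gamma=1$, the drift of $U$ is bounded, so
\begin{equation}\label{eq:mean}
\E U_x\le CN,\qquad b\le x\le b+AN .
\end{equation}

\emph{Step 1: $U$ is an approximate Euler scheme.} By Lemma~\ref{lem:lyap}(ii), $g(Y)$ is a submartingale whose drift is bounded away from zero while $Y\in\{1,\dots,n\}$, for each fixed $n$. By~\eqref{eq:mean} and Jensen's inequality,
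\begin{equation}\label{eq:occupation}
\sum_{b<k<b+AN}\Prob(1\le Y_{k-1/2}\le n)\le C_n\,\E g(Y_{b+AN})\le C_nN^{3/4}.
\end{equation}
Define the one-step error and its partial sums by
$$
e_k(y):=\psi(\Gamma_k(y))-\psi(y)-\delta-G_k(\psi(y)),\qquad\Sigma_x:=\sum_{b<k<x}e_k(Y_{k-1/2}),\quad x\in\bB .
$$
Given $\eps>0$, Lemma~\ref{lem:step} provides $n$ such that, for all $k$ and $y$,
$$
|\E e_k(y)|\le\eps+C\ind_{\{y\le n\}},\qquad\E\, e_k(y)^2\le\eps\psi(y)+C_n .
$$
Split $\Sigma$ into its sum of conditional means and a martingale. Bound the first by~\eqref{eq:occupation}, using $Y\ge1$ before $\zeta$, and the second by Doob's $L^2$ inequality and~\eqref{eq:mean}. This gives
$$
\E\max_{x\in\bB\cap[b,\tau]}|\Sigma_x|\le\eps AN+C_nN^{3/4}+(C\eps N^2+C_nN)^{1/2}.
$$
As $\eps$ is arbitrary, the left side is $o(N)$.

\emph{Step 2: $U-Z$ is close to a martingale.} For $x\ge b$, set
$$
D_x:=\int_b^x\!\int_{\R_+}\bigl(\sigma(U_{u-},s)-\sigma(Z_u,s)\bigr)\cW(\dd s,\dd u),\qquad R_x:=U_x-Z_x-D_x .
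$$
The variable $U_{k-1/2}$ is discrete and $\cF_{k-1/2}$-measurable, so the integral of $\sigma(U_{u-},s)$ over the strip around $k$ is $G_k(U_{k-1/2})$. Subtracting the equation for $Z$ from the recursion for $U$ gives
$$
|R_x|\le|U_b-Z_b|+|\Sigma_x|+1,\qquad x\in\bB\cap[b,\tau].
$$
The last term covers the drift that $Z$ misses if it is absorbed during $(\zeta-1,\zeta)$. By~\eqref{eq:noise} and~\eqref{eq:SDE}, $\E|U_b-\psi(y_N)|$ and $\E|Z_b-Na|$ are $O(\sqrt N)$, so $\E|U_b-Z_b|=o(N)$. Also, for $x\in\bB\cap[b,b+AN]$ and $u\in[x,x+1)$, the It\^o isometry gives $\E|R_u-R_x|\le1+(4\delta\,\E U_x)^{1/2}\le C\sqrt N$. Therefore
\begin{equation}\label{eq:R}
\E\max_{x\in\bB\cap[b,\tau]}|R_x|=o(N),\qquad\E\int_b^\tau|R_u|\,\dd u=o(N^2).
\end{equation}

\emph{Step 3: the martingale is small.} For $z>0$ and $t\in[0,1]$, the inequality $t^{\alpha+1}\ge1-(\alpha+1)(1-t)$ gives
\begin{equation}\label{eq:holder}
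\int_{\R_+}\bigl(\sigma(z,s)-\sigma(tz,s)\bigr)^2\dd s=4\delta z\,(1+t-2t^{\alpha+1})\le4(z-tz).
\end{equation}
Hence $\dd\langle D\rangle_u\le4|U_u-Z_u|\,\dd u\le4(|D_u|+|R_u|)\,\dd u$. Fix $\eta,\eps>0$ and let
$$
\phi_\eps(t):=\int_0^{|t|}\log(1+s/\eps)\,\dd s,\qquad\text{so that}\qquad\phi_\eps''(t)=\frac1{|t|+\eps}.
$$
Apply It\^o's formula to $\phi_\eps(D/N)$, stopped at $\tau$ or when $|D|$ reaches $\eta N$. With~\eqref{eq:R}, we obtain
$$
\phi_\eps(\eta)\,\Prob\Bigl(\max_{[b,\tau]}|D|\ge\eta N\Bigr)\le\frac2N\,\E\int_b^\tau\frac{|D_u|+|R_u|}{|D_u|+\eps N}\,\dd u\le2A+o(1).
$$
Let $N\to\infty$ and then $\eps\downarrow0$. Since $\phi_\eps(\eta)\to\infty$, it follows that $N^{-1}\max_{[b,\tau]}|D|\to0$ in probability. By~\eqref{eq:scaling}, the absorption time of $Z$ divided by $N$ is finite and has a fixed law, so $\limsup_N\Prob(\tau<\zeta)\to0$ as $A\to\infty$. Using~\eqref{eq:R} again, we conclude that
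\begin{equation}\label{eq:before}
N^{-1}\max_{x\in\bB\cap[b,\zeta]}|U_x-Z_x|\longrightarrow0\qquad\text{in probability}.
\end{equation}

\emph{Step 4: both processes stay small after $\zeta$.} One of $U_\zeta$ and $Z_\zeta$ is zero, so $(U_\zeta+Z_\zeta)/N\to0$ in probability by~\eqref{eq:before}. From time $\zeta$ on, $f(Y)$ and $\sqrt Z$ are nonnegative supermartingales. The maximal inequality gives
$$
\Prob\Bigl(\sup_{x\ge\zeta}(U_x\vee Z_x)>\eta N\Bigm|\cF_\zeta\Bigr)\le\frac{U_\zeta^{1/4}+K}{(\eta N)^{1/4}}+\frac{Z_\zeta^{1/2}}{(\eta N)^{1/2}}.
$$
The right side tends to zero in probability, so the unconditional probability tends to zero by bounded convergence. Thus~\eqref{eq:before} holds with the supremum over all $x\in\bB\cap[b,\infty)$. Finally, $|\psi(y)-y|\le\eps\psi(y)+C_\eps$ for every $\eps>0$ by~\eqref{eq:H}, and $N^{-1}\sup_xZ_x$ is finite with a fixed law by~\eqref{eq:scaling}. We may therefore replace $U$ by $Y$.
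\end{proof}

\begin{remark}
The hypotheses on $w$ entered only through $\nabla H(n)\sim n^\alpha/2$, which also implies $h(n)=\nabla H(n)+\nabla H(n+1)\sim n^\alpha$. Both theorems thus hold for every positive $w$ with $1/w(n+1)-1/w(n)\sim\alpha n^{\alpha-1}$, where $\alpha>0$.
\end{remark}

\appendix

\section{Estimates for the embedded urn}\label{app:urn}

We use two classical facts. The first is Burkholder's inequality~\cite{Burk}: a martingale $M$ started at $0$, with increments $\xi_i$, satisfies $\E M_j^4\le C\,\E(\sum_{i\le j}\xi_i^2)^2$. The second concerns the exit time $T$ of a standard Brownian motion $\beta$ from a bounded interval around $0$:
\begin{equation}\label{eq:exit}
\E\beta(T)=0,\qquad\E T=\E\beta(T)^2,\qquad\E T^2\le4\,\E\beta(T)^4 .
\end{equation}
These follow from optional stopping for $\beta(t)$, $\beta(t)^2-t$ and $\beta(t)^4-6t\beta(t)^2+3t^2$, together with the Cauchy--Schwarz inequality. We fix a site $k$ and drop it from the notation.

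\begin{lemma}\label{lem:urn}
For each admissible $y$, the urn reaches $\lambda=y+1$ almost surely, and
$$
\|\Gamma(y)\|_{4\alpha+4}\le C(y+1),\qquad\E\beta(\theta(y))=0,\qquad\|\beta(\theta(y))\|_4\le C(y+1)^{\alpha+1/2}.
$$
Moreover, $\theta(y)/v(y)\to1$ in $L^1$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Let $(\lambda_j,\rho_j)$ be the state after $j$ draws, and $t_j$ the Brownian time they take. Put $n:=y+1$ and $\nu:=\inf\{j\ge0:\lambda_j=n\}$. The martingale $M_j:=\beta(t_j)$ and its increments $\xi_i$ satisfy
$$
M_j=H(\rho_j)-H(\lambda_j),\qquad V_j:=\sum_{i\le j}\xi_i^2=Q(\lambda_j)+Q(\rho_j),
$$
where $Q(0)=Q(1)=0$ and $Q(l+2)=Q(l)+h(l)^2$. Note that $Q(l)\sim v(l)/2$.

Fix $j$, and let $\Lambda:=n+\rho_{\nu\wedge j}$ and $m:=\|\Lambda\|_{4\alpha+4}<\infty$. Since $V_{\nu\wedge j}\le C\Lambda^{2\alpha+1}$, Burkholder's inequality gives
$$
\|M_{\nu\wedge j}\|_4\le C\|\Lambda\|_{4\alpha+2}^{\alpha+1/2}\le Cm^{\alpha+1/2}.
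$$
On the other hand, the formula for $M$ and~\eqref{eq:H} give $\Lambda^{\alpha+1}\le C(n^{\alpha+1}+|M_{\nu\wedge j}|)$. Taking $L^4$ norms, we find $m^{\alpha+1}\le C(n^{\alpha+1}+m^{\alpha+1/2})$. As $n\ge1$, this forces $m\le Cn$, uniformly in $j$. Since $\Lambda\ge2j$ on $\{\nu>j\}$, it follows that $\nu<\infty$ almost surely. The stopped martingale is bounded in $L^4$, and letting $j\to\infty$ proves the three displayed claims, because $\Gamma(y)=\rho_\nu$ and $\theta(y)=t_\nu$.

By~\eqref{eq:exact}, \eqref{eq:H} and the bound on $\beta(\theta(y))$, we have $\Gamma(y)/y\to1$ in probability. Hence $V_\nu/v(y)=(Q(n)+Q(\Gamma(y)))/v(y)\to1$ in probability, and also in $L^1$, since this ratio is bounded in $L^2$. Finally, by~\eqref{eq:exit}, $t_j-V_j$ is a martingale whose $i$-th increment has conditional variance at most $5$ times the conditional mean of $\xi_i^4$. Stopping at $\nu\wedge j$ and using Fatou's lemma,
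$$
\E(t_\nu-V_\nu)^2\le5\,\E\sum_{i\le\nu}\xi_i^4\le C\,\E(n+\Gamma(y))^{4\alpha+1}\le Cn^{4\alpha+1}=o\bigl(v(y)^2\bigr).
$$
This proves the last claim.
\end{proof}

\end{document}
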